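\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\dd}{{\rm d}}
\newcommand{\rr}{{\mathbf r}}

\begin{document}

\title{The order of the filling transition in wedges of arbitrary opening angle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine analytically the long-distance interaction between a liquid meniscus and the apex of a three dimensional wedge, for every opening angle $\psi$. For a meniscus of width $w$ it is $-C/w$. We obtain $C$ in closed form as the sum of two dispersion terms, which are unaffected by packing and by the interfacial profile, and a universal term $\pi k_BT/24$ due to capillary waves running across the wedge. Filling is first-order whenever $C>0$. With attractive long-ranged wall-fluid forces and short-ranged fluid-fluid forces this holds for all $\psi$, even at mean-field level. The continuous and tricritical filling found numerically for such models therefore cannot persist in an infinite wedge. When both forces are long-ranged, continuous filling requires the Hamaker constant to lie below a negative threshold, which we give explicitly. For short-ranged or retarded forces the capillary-wave term makes filling first-order at every angle, so the accepted fluctuation-dominated critical behaviour is only a crossover.
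\end{abstract}

\maketitle

\section{Introduction}

The shape of a substrate can change both the location and the character of the phase transitions of an adsorbed fluid \cite{dietrich,bonn}. The simplest example is a linear wedge with opening angle $\psi$ and tilt angle $\alpha=(\pi-\psi)/2$. In contact with saturated vapour it fills with liquid at the temperature $T_f$ where the contact angle satisfies \cite{concus,hauge,rejmer}
\begin{equation}
\theta(T_f)=\alpha\,.
\end{equation}
Thermodynamics does not say whether the meniscus height $\ell$ jumps or diverges continuously. Local interfacial models \cite{rejmer,prw} relate this to the binding potential of a planar wall, $W(l)\approx A/l^{p}$, and predict continuous filling when $W$ has no barrier. Fluctuations are usually described by keeping only the breather mode, which moves the meniscus rigidly up and down \cite{prw,bednorz,greenall,rep}. For short-ranged forces this gives $\ell\sim(\theta-\alpha)^{-1/4}$ and a tricritical point, and Ising simulations have been found to agree with both \cite{milchev,rivas}. It has also been proposed that, with short-ranged forces, sufficiently acute wedges fill discontinuously even if wetting is continuous \cite{pr11,bernardino}.

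For long-ranged wall-fluid forces, microscopic calculations have pointed the other way. Malijevsk\'y and Parry \cite{mp15} minimized a fundamental measure density functional for which $W$ always has a barrier. They concluded that filling becomes continuous, through a tricritical point, when the wedge is made acute enough. They found the same change of order in right-angle wedges near the bulk critical point \cite{mp13,mp16}. They could not exclude finite-size rounding, but thought it more likely that packing, non-locality or the diffuse interface supplies terms missing from the interfacial models. These results continue to be cited as showing that the order depends on the opening angle \cite{janek}.

Here we address the question for an infinite wedge. Filling can be continuous only if a distant meniscus is not attracted to the apex, and the force on a distant meniscus can be calculated without knowing the structure of the fluid near the walls. Section II defines the model and our assumptions. In Sec.~III we find this force by a mechanical sum rule and, independently, from the free energy. We then add the contribution of fluctuations and deduce the order of the transition. Section IV compares the outcome with earlier numerical work.

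\section{Density functional theory}

We work at bulk coexistence below the critical temperature. The pressure is $p_0$, the densities are $\rho_l$ and $\rho_g$, with $\Delta\rho=\rho_l-\rho_g$, and the liquid-gas tension is $\gamma$. The grand potential functional is \cite{evans}
\begin{equation}
\Omega[\rho]=F_{\rm hs}[\rho]+\frac12\iint\dd\rr\,\dd\rr'\rho(\rr)\rho(\rr')u(|\rr-\rr'|)+\int\dd\rr\,(V(\rr)-\mu)\rho(\rr)\,.\label{om}
\end{equation}
Here $F_{\rm hs}$ includes the ideal gas term and may be any hard-sphere functional built from weighted densities of finite range, such as Rosenfeld's \cite{ros}. The potential $V$ consists of a hard repulsion and the integral of a pair potential $\phi$ over a solid of density $\rho_{\rm w}$. Unless stated otherwise, beyond a microscopic distance
\begin{equation}
u(r)=-a_{\rm f}\,r^{-6}\,,\qquad \phi(r)=-a_{\rm w}\,r^{-6}\,,\qquad a_{\rm f},a_{\rm w}\ge0\,.
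\end{equation}
Two combinations of these strengths will appear:
\begin{equation}
A=\frac{\pi}{12}\Delta\rho\,(\rho_{\rm w}a_{\rm w}-\rho_la_{\rm f})\,,\qquad D=\frac{\pi}{12}(\Delta\rho)^2a_{\rm f}\,.\label{AD}
\end{equation}
The first is the Hamaker constant in $W\approx A/l^2$. The model of Refs.~\onlinecite{mp15,mp13} has $a_{\rm f}=0$, so that $A>0$ and $D=0$.

Fix $0<\psi<\pi$ and write $c=\cos\alpha=\sin(\psi/2)$. A flat meniscus at height $\ell$ above the apex has width $w=2\ell\cot\alpha$ and wets a length $s=w/2c$ of each wall. The wedge binding potential $U(w)$ is the excess grand potential per unit length along the wedge axis $y$, minimized with the interface constrained to cross the bisector at height $\ell$. By Young's equation its macroscopic part is $\gamma w-2s\gamma\cos\theta=tw$, where
\begin{equation}
t=\gamma\left(1-\frac{\cos\theta}{\cos\alpha}\right).
\end{equation}
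The filling transition corresponds to $t\to0^+$.

We make the two assumptions that underlie the usual division of a free energy into bulk, surface and line terms.
\begin{enumerate}
\item[(i)] The planar interfaces, the contact line and the liquid-filled apex have structures of finite extent and finite tensions.
\item[(ii)] Displacement of the meniscus is the only soft mode. Otherwise the fluid responds to a weak, slowly varying field linearly and locally.
\end{enumerate}
The layering at the walls may be arbitrarily strong and the interfaces arbitrarily diffuse. We denote by $\sigma$ the largest of the associated microscopic lengths, including the bulk correlation length. Our results are asymptotic expansions for $w,\ell\gg\sigma$ under these assumptions, which we do not attempt to prove from the particle Hamiltonian.

\section{Results}

Our central result is that, for large $w$ and small $t$,
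\begin{equation}
U(w)=\tau+tw-\frac{C}{w}+o(w^{-1})+O(t^2w)\,,\label{U}
\end{equation}
where $\tau$ is the sum of the line tensions of the apex and the two contact lines, and
\begin{equation}
\boxed{\;C=\frac{1+3\cos^4\alpha}{\cos\alpha\,\sin^2\alpha}\,A+\frac{(1-\cos\alpha)(2+\cos\alpha)}{4\cos\alpha\,(1+\cos\alpha)}\,D+\frac{\pi k_BT}{24}\;}\label{C}
\end{equation}
The first two terms, whose sum we call $C_{\rm MF}$, are the result for the mean-field functional (\ref{om}). The last is due to interfacial fluctuations. We begin with the model of Ref.~\onlinecite{mp15}, where a force balance gives the sign of the interaction directly.

\subsection{Force balance for short-ranged fluid-fluid forces}

In this subsection $a_{\rm f}=0$, and $\phi$ may have any attractive tail $\propto r^{-p-4}$ with $p\ge2$. Let $x$ be the distance from the apex along wall 1 and $z$ the distance from that wall. The solid is the union of two half-spaces, so
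\begin{equation}
V=V_1+\delta V\,,\qquad \delta V=V_2-V_{12}\,.
\end{equation}
Here $V_1$ and $V_2$ are the potentials of the half-spaces, and $V_{12}<0$ is that of their intersection. At large $z$, $\Delta\rho\,V_1=-pA/z^{p+1}$ with $A>0$.

Every solution of the Euler-Lagrange equation obeys $\nabla\cdot{\sf P}=-\rho\nabla V$, where ${\sf P}$ is the pressure tensor \cite{henderson92}. (Sum rules for wedges were developed by Henderson \cite{henderson04}.) The internal forces derived from (\ref{om}) are gradients and finite-ranged pair forces obeying action and reaction. Hence ${\sf P}(\rr)$ depends only on the density within a microscopic distance of $\rr$. For a planar interface, the integral of $p_0$ minus the tangential pressure is the surface tension.

Suppose there is a mirror-symmetric solution with a meniscus of large width $w$. Away from the walls its curvature is $O(w^{-p-1})$, so it is straight on the scale $w$. Its midpoint is at $z_m=\frac12w\sin\alpha$. Let ${\cal R}$ be the region between wall 1 and the bisector with $x_1<x<x_2$, where $x_1=\frac12s\sin^2\alpha$ and $x_2=2s$. The side $x=x_1$ lies in the liquid and the side $x=x_2$ in the gas. They meet the bisector at heights $z_1$ and $z_2$. Neither $V_1$ nor the hard wall exerts a force along $x$, so exactly
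\begin{equation}
\oint_{\partial{\cal R}}({\sf P}-p_0{\sf 1})_{xj}\,n_j\,\dd l+\int_{\cal R}\rho\,\partial_x\delta V\,\dd x\,\dd z=0\,.\label{balance}
\end{equation}

The three sides that transmit a force lie at distances of order $w$ from the apex and the contact line. By assumption (ii), each interface they cross has its planar tension up to $O(w^{-p-1})$. Elsewhere on them the pressure is $p_0-\rho_{l,g}V$, up to higher orders. By symmetry the meniscus crosses the bisector at right angles, and there is no shear stress on the bisector, where $n_x=-c$. The three contributions to the contour integral are therefore
\begin{align}
x=x_1:&\quad \gamma_{wl}-\rho_l\int_{z_1}^\infty V_1\,\dd z+\rho_l\int_0^{z_1}\delta V\,\dd z\,,\nonumber\\
x=x_2:&\quad -\gamma_{wg}+\rho_g\int_{z_2}^\infty V_1\,\dd z-\rho_g\int_0^{z_2}\delta V\,\dd z\,,\label{sides}\\
\text{bisector}:&\quad \gamma c+\rho_l\int_{z_1}^{z_m}V\,\dd z+\rho_g\int_{z_m}^{z_2}V\,\dd z\,.\nonumber
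\end{align}
In ${\cal R}$ we have $\partial_x\delta V=O(w^{-p-2})$. Replacing $\rho$ by $\rho_l$ or $\rho_g$ in the area integral of (\ref{balance}) thus causes an error $o(w^{-p})$. By the divergence theorem, that integral then cancels all the $\delta V$ terms in (\ref{sides}) and leaves $\Delta\rho\int_M\delta V\,\dd z$, where $M$ is the half of the meniscus inside ${\cal R}$. Young's equation gives
\begin{equation}
\gamma(\cos\theta-\cos\alpha)=-\Delta\rho\int_{z_m}^\infty V_1\,\dd z+\Delta\rho\int_M(V_2-V_{12})\,\dd z+o(w^{-p})\,.
\end{equation}
On the meniscus the distances to the two walls add up to $2z_m$, so $\int_MV_2\,\dd z=\int_{z_m}^{2z_m}V_1\,\dd z$. We arrive at
\begin{equation}
\gamma(\cos\theta-\cos\alpha)=\frac{A}{(w\sin\alpha)^p}+\Delta\rho\int_M|V_{12}|\,\dd z+o(w^{-p})\,.\label{sumrule}
\end{equation}
Both terms on the right are positive, so a wide meniscus can be stationary only when $\theta<\alpha$. Continuous filling would require arbitrarily wide equilibrium menisci for $\theta>\alpha$. It is therefore excluded at every opening angle, for both non-retarded and retarded wall forces. Packing has entered only through the value of $\theta$.

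For $p=2$ the remaining integral is elementary. Integrating $r^{-6}$ along $y$ gives the two dimensional kernel
\begin{equation}
K(r)=\frac{3\pi}{8r^5}=\frac{\pi}{24}\nabla^2r^{-3}\,.\label{K}
\end{equation}
The divergence theorem then writes $V_{12}$ as a sum over the two edges of the intersection of the half-spaces. At a point with polar angle $\varphi$, measured from wall 1, the edge that prolongs wall 1 contributes $Af(\varphi)/2z^3$ to $\Delta\rho|V_{12}|$, where
\[
f(\varphi)=2-3\cos\varphi+\cos^3\varphi\,,\qquad f'(\varphi)=3\sin^3\varphi\,.
\]
By symmetry, adding the other edge amounts to extending the integral over the whole meniscus. On the meniscus $1/z=\sin(\varphi+\alpha)/(s\sin\alpha\sin\varphi)$, and integration by parts gives
\begin{align}
\int_0^{w\sin\alpha}\frac{f}{z^3}\,\dd z&=-\frac{f(\psi)}{2w^2\sin^2\alpha}+\frac{3}{2s^2\sin^2\alpha}\int_0^\psi\sin\varphi\,\sin^2(\varphi+\alpha)\,\dd\varphi\nonumber\\
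&=\frac{-2c^4(3-2c^2)+4c^4(3-c^2)}{w^2\sin^2\alpha}=\frac{6c^4}{w^2\sin^2\alpha}\,.
\end{align}
The sum rule becomes
\begin{equation}
\gamma(\cos\theta-\cos\alpha)=\frac{A(1+3c^4)}{w^2\sin^2\alpha}+o(w^{-2})\,.\label{sumrule2}
\end{equation}

\subsection{The wedge binding potential with dispersion forces}

We now allow $a_{\rm f}>0$ and calculate $U$ itself. Non-local sharp-kink functionals have been used for wedges before \cite{nkd}, and at a planar wall the leading term of $W$ is known not to depend on the density profiles \cite{dn}. We first show that the same is true of $C_{\rm MF}$.

Split off the tails $K_b(r)=K(r)\chi(r/b)$ of both pair potentials, where $\chi$ rises smoothly from $0$ for $r<b/2$ to $1$ for $r>b$. Take $b=\epsilon w$, with $\epsilon$ fixed and small enough that $b$ is much less than every altitude of the liquid triangle. Define
\begin{equation}
B(f,h)=\frac12\iint\dd^2r\,\dd^2r'\,K_b(|\rr-\rr'|)\,[f(\rr)-f(\rr')]\,[h(\rr)-h(\rr')]\,.
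\end{equation}
Let $1_{\cal W}$ and $1_{\cal L}$ be the indicator functions of the wedge and of the liquid triangle. Per unit length the tails contribute
\begin{equation}
\Omega_b[\rho]=\frac{a_{\rm f}}{2}B(\rho,\rho)-\rho_{\rm w}a_{\rm w}B(\rho,1_{\cal W})\,,
\end{equation}
together with a local term proportional to $\int\rho^2$. We leave the local term in the reference functional $\Omega-\Omega_b$, which then has the same bulk phases as $\Omega$. Three estimates follow from assumptions (i) and (ii).

\emph{The reference system.} The three corners of the triangle are beyond the range of each other's forces. The free energy is therefore $\tau_b+t_bw$, where $\tau_b$ and $t_b=t+O(b^{-2})$ are formed from the reference tensions. The constraint bends the meniscus by an angle $O(t_b)$, which adds $O(t_b^2w)$. Indirect couplings between the corners are of second order in forces of range comparable with $b$, and are covered by the next estimate.

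\emph{The response to the tails.} The field $\delta\Omega_b/\delta\rho$ is $O(w^{-3})$ everywhere, including at the contact lines. It changes the density by $O(w^{-3})$ over an area $O(w^2)$, which alters the free energy by $O(w^{-4})$. It also displaces the constrained meniscus by $O(w^2\cdot w^{-3})$, which alters the free energy by $O(w^{-3})$. First-order perturbation theory is therefore sufficient.

\emph{The shape of the profile.} The reference profile differs from $\rho_g1_{\cal W}+\Delta\rho\,1_{\cal L}$ only in layers of thickness $\sigma$. Using this sharp profile changes the $w$-dependent part of $\Omega_b$ by $O(\sigma w\cdot w^{-3})$. Packing and interfacial diffuseness thus first appear at order $w^{-2}$.

It remains to evaluate $\Omega_b$ for the sharp profile. Let $g$ be the decaying radial solution of $\nabla^2g=(24/\pi)[K_b-\delta(\rr)\int K_b]$. It equals $r^{-3}$ for $r>b$ and has an integrable logarithmic singularity at the origin. Two integrations by parts give
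\begin{equation}
B(1_{\cal X},1_{\cal Y})=\frac{\pi}{24}M_{\cal XY}\,,\qquad M_{\cal XY}=\oint_{\partial{\cal X}}\dd l\oint_{\partial{\cal Y}}\dd l'\;{\bf n}\cdot{\bf n}'\,g(|\rr-\rr'|)\,,
\end{equation}
with outward normals. Using (\ref{AD}), and dropping a term independent of $w$,
\begin{equation}
\Omega_b=-\frac A2M_{\cal LW}+\frac D4\left(M_{\cal LL}-2M_{\cal LW}\right).\label{Omb}
\end{equation}

Only two kinds of integral occur. An edge of length $d$ paired with itself gives
\begin{equation}
2\int_0^d(d-r)g\,\dd r=2d\int_0^\infty g\,\dd r-2\int_0^\infty rg\,\dd r+\frac1d\,.\label{self}
\end{equation}
Two edges of lengths $d$ and $d'$ that meet at an angle $\beta$ give the integral for two infinite rays, which is proportional to $1/b$, plus
\begin{equation}
J(d,d',\beta)=-\frac{1}{\sin^2\beta}\left[\frac{R(d,d')}{dd'}+\cos\beta\left(\frac1d+\frac1{d'}\right)\right],\label{J}
\end{equation}
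where $R(x,x')^2=x^2+x'^2-2xx'\cos\beta$. To obtain (\ref{J}), subtract from the infinite rays the regions $x>d$ and $x'>d'$, add back their intersection, and use $\partial_x\partial_{x'}(R/xx')=-\sin^2\beta/R^3$. In particular $J(d,\infty,\beta)=-1/[d(1-\cos\beta)]$, which also holds for $\beta=\pi$.

The $b$-dependent terms are either proportional to an edge length or attached to a single corner. They are the first-order contributions of the tails to the surface and line tensions. They turn $\tau_b+t_bw$ into $\tau+tw$, within the errors already quoted. The remaining terms, marked with a bar, are
\begin{align}
\bar M_{\cal LL}&=\frac2s+\frac1w-2\cos\psi\,J(s,s,\psi)-4c\,J(s,w,\alpha)\,,\\
\bar M_{\cal LW}&=2\left[\frac1s+J(s,\infty,\pi)-\cos\psi\,J(s,\infty,\psi)-c\,J(s,w,\alpha)-c\,J(w,\infty,\pi-\alpha)\right].
\end{align}
With $s=w/2c$ and $\cos\psi=1-2c^2$, Eq.~(\ref{J}) gives
\begin{gather*}
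wJ(s,s,\psi)=-\frac{1+2c}{c(1+c)}\,,\qquad wJ(s,w,\alpha)=-\frac{1+c+2c^2}{1-c^2}\,,\\
wJ(s,\infty,\pi)=-c\,,\qquad wJ(s,\infty,\psi)=-\frac1c\,,\qquad wJ(w,\infty,\pi-\alpha)=-\frac1{1+c}\,.
\end{gather*}
Hence
\begin{equation}
\bar M_{\cal LW}=\frac{2(1+3c^4)}{c(1-c^2)\,w}\,,\qquad \bar M_{\cal LL}-2\bar M_{\cal LW}=-\frac{(1-c)(2+c)}{c(1+c)\,w}\,.
\end{equation}
Substitution in (\ref{Omb}) yields $-C_{\rm MF}/w$, with $C_{\rm MF}$ as stated in (\ref{C}). The arbitrary length $b$ has dropped out.

There are three checks. For $D=0$, the stationarity condition $t+C_{\rm MF}/w^2=0$ is the sum rule (\ref{sumrule2}) at every angle. For $\alpha\to0$ the interaction is $-2A/\alpha\ell$, the known shallow-wedge result \cite{prw}. For $\psi\to0$ we find $C_{\rm MF}\approx(A+D/2)/c$. This follows also from treating the wedge as a slowly widening slit, since replacing gas by liquid in a slit of width $h$ costs a dispersion energy $(2A+D)/h^2$ per unit area.

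\subsection{Capillary waves across the wedge}

The functional (\ref{om}) omits long-wavelength capillary waves. We include them through the standard capillary-wave description, in which a configuration costs $\gamma$ times the area of the meniscus minus $\gamma\cos\theta$ times the wetted area. Label points of the meniscus by $(\xi,y)$ with $|\xi|\le w/2$. Let the point $(\xi,y)$ have height $\ell+\eta(\xi,y)$ and lie a distance $\xi(1+\eta/\ell)$ from the bisector. The edges $\xi=\pm w/2$ then lie on the walls for every $\eta$. The wetted area is the horizontally projected area divided by $c$, so without approximation
\begin{equation}
H=\int\dd y\int_{-w/2}^{w/2}\dd\xi\left\{\gamma\left[\sqrt{j^2+\eta_\xi^2+(1+\eta/\ell)^2\eta_y^2}-j\right]+tj\right\},\qquad j=1+\frac{\eta+\xi\eta_\xi}{\ell}\,.\label{H}
\end{equation}
At $t=0$ the quadratic part is $\frac\gamma2\int(\nabla\eta)^2$ with no boundary term. This expresses the freedom of a contact line to slide along a uniform wall. The boundary condition is therefore Neumann for every opening angle.

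The normal modes are $\cos[k_n(\xi+w/2)]$ with $k_n=n\pi/w$. The mode $n=0$ is the breather, which we retain. Each mode with $n\ge1$ has a free energy per unit length
\[
\frac{k_BT}{2}\int\frac{\dd q}{2\pi}\ln\left(1+\frac{k_n^2}{q^2}\right)=\frac{k_BT}{2}k_n\,,
\]
apart from a constant per mode. With any smooth microscopic cut-off $\zeta(k)$, where $\zeta(0)=1$, the Euler-Maclaurin formula gives
\begin{equation}
\frac{k_BT}{2}\sum_{n\ge1}k_n\zeta(k_n)=\frac{k_BT\,w}{2\pi}\int_0^\infty k\,\zeta(k)\,\dd k-\frac{\pi k_BT}{24\,w}+O(w^{-3})\,.\label{casimir}
\end{equation}
The term linear in $w$ and the constants per mode only renormalize the surface and line tensions. They are already included when $\gamma$, $\theta$ and $\tau$ take their true values. The second term is independent of the cut-off and cannot be absorbed in this way. It is the well-known Casimir energy of a free field on a strip \cite{luscher,bcn}, and it is absent from the breather-mode Hamiltonians of Refs.~\onlinecite{prw,bednorz,greenall,rep}.

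No other fluctuation contribution is of order $1/w$, as the following power counting shows (compare the effective string expansion of Ref.~\onlinecite{lw}).
\begin{enumerate}
\item Measure $\xi$ and $y$ in units of $w$, and $\eta$ in units of $\lambda=\sqrt{k_BT/\gamma}$. Each power of $\eta$ beyond the second in (\ref{H}) then carries a factor $\lambda/\ell$ or $\lambda/w$. Odd orders average to zero. Apart from renormalizing local terms, anharmonicity therefore corrects (\ref{casimir}) at order $w^{-3}$, up to logarithms.

\item Other local terms must respect translations along each wall. At a contact line this allows a term linear in $\eta$, which is already contained in $t$, but forbids a term $\eta^2$. The term $\eta_y$ is a total derivative, and $\eta_\xi$ vanishes by the boundary condition. Terms with two derivatives, such as the line tension, contribute at order $w^{-2}$. Curvature terms on the meniscus contribute at this order or beyond.

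\item The modes $n\ge1$ relax over distances $w/n\pi$ along the wedge. Over such a distance the breather moves by only $O(\lambda)\ll\ell$. Equation (\ref{casimir}) may thus be evaluated at the local width.

\item The tail energy $\Omega_b$ varies on the scale $w$, so these displacements change its non-local part by $o(1/w)$. The dispersion and Casimir terms therefore add.
\end{enumerate}
This completes the derivation of (\ref{U}) and (\ref{C}). For forces with $p>2$, the scaling of Sec.~III\,B gives a direct interaction of order $w^{1-p}$. For these and for short-ranged forces, (\ref{U}) holds with $C=\pi k_BT/24$.

\subsection{The order of the transition}

\emph{If $C>0$, the meniscus height stays bounded as $t\to0^+$, and filling is first-order.} At mean-field level, with $C_{\rm MF}$ in place of $C$, this is immediate. Equation (\ref{U}) supplies a fixed width at which $U-\tau\le-\delta<0$ for all small $t\ge0$. It also shows that $U-\tau\ge-\delta/2$ beyond some larger fixed width. The minimum cannot then move to infinity.

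We must check that breather fluctuations do not undo this. The breather has stiffness $\gamma w$, and its transfer operator is \cite{rep}
\begin{equation}
\hat H=-\frac{\dd}{\dd\ell}\,m(\ell)\,\frac{\dd}{\dd\ell}+v(\ell)\,,\qquad m=\frac{(k_BT)^2}{2\gamma w}\,,\qquad v=U-\tau+O(w^{-3})\,.\label{transfer}
\end{equation}
The $O(w^{-3})$ term depends on the ordering prescription. The ground state energy $E_0$ is the free energy per unit length relative to $\tau$, and the square of the normalized ground state $\Psi$ is the distribution of $\ell$. We allow any behaviour near the apex for which $\hat H$ is self-adjoint and bounded below.

Take the trial function $\sqrt{2/\Delta}\,\sin[\pi(\ell-\ell_0)/\Delta]$ on $\ell_0<\ell<\ell_0+\Delta$, and zero elsewhere. At $t=0$ and fixed $\Delta$, its energy as $\ell_0\to\infty$ is
\begin{equation}
\frac{1}{w(\ell_0)}\left[\frac{\pi^2(k_BT)^2}{2\gamma\Delta^2}-C+o(1)\right].
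\end{equation}
This is negative if first $\Delta$ and then $\ell_0$ are chosen large enough. The trial function lies wholly in the region where (\ref{U}) is valid. By continuity, $E_0\le-\delta<0$ for all small $t\ge0$.

Now choose $\ell_1$, independent of $t$, such that $v\ge-\delta/2$ for $\ell>\ell_1$, and put $h=\max(\ell-\ell_1,0)$. Multiplying $\hat H\Psi=E_0\Psi$ by $h^2\Psi$ and integrating by parts gives
\begin{equation}
\int\dd\ell\left\{m\,[(h\Psi)']^2+(v-E_0)h^2\Psi^2\right\}=\int\dd\ell\;m\,h'^2\Psi^2\le m(\ell_1)\,.
\end{equation}
Hence $\langle h^2\rangle\le2m(\ell_1)/\delta$, uniformly as $t\to0^+$. The wedge is full for $t<0$, so the adsorption jumps.

If $C<0$, the potential (\ref{U}) instead has a minimum at $w=\sqrt{|C|/t}$, that is, at
\begin{equation}
\ell\approx\frac12\left[\frac{|C|\tan\alpha}{\gamma\,(\theta-\alpha)}\right]^{1/2}.\label{ell}
\end{equation}
The exponent is the known one \cite{prw}. The amplitude now holds for all angles and includes fluctuations. The free energy of this branch tends to $\tau$, so filling is continuous unless a state of finite coverage has free energy at or below $\tau$ at $t=0$. Whether such a state exists depends on microscopic details near the apex \cite{rep}.

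The two cases are separated by $C=0$. By (\ref{C}), filling is necessarily first-order when $A>A_c$ at $T_f$, where
\begin{equation}
A_c=-\frac{6(1-\cos\alpha)^2(2+\cos\alpha)\,D+\pi k_BT\cos\alpha\,\sin^2\alpha}{24\,(1+3\cos^4\alpha)}<0\,.\label{Ac}
\end{equation}
Table~\ref{tab} lists the values for the angles studied in Ref.~\onlinecite{mp15}.

\begin{table}[h]
\begin{tabular}{c@{\qquad}c@{\qquad}c}
\hline
$\psi$ & $C_{\rm MF}$ & $-A_c$\\
\hline
$120^\circ$ & $12.41A+0.059D$ & $0.005D+0.011k_BT$\\
$90^\circ$ & $4.95A+0.164D$ & $0.033D+0.026k_BT$\\
$45^\circ$ & $3.26A+0.695D$ & $0.213D+0.040k_BT$\\
$20^\circ$ & $5.95A+2.203D$ & $0.370D+0.022k_BT$\\
\hline
\end{tabular}
\caption{The mean-field amplitude and the threshold Hamaker constant, from Eqs.~(\ref{C}) and (\ref{Ac}).}\label{tab}
\end{table}

\section{Discussion and concluding remarks}

We have found the leading interaction of a meniscus with the apex for every opening angle. It has a separate consequence for each of three classes of system.

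First, with attractive long-ranged walls and short-ranged fluid-fluid forces, filling is first-order for every $\psi$ and at every subcritical $T_f$. This already holds for the density functional used in Refs.~\onlinecite{mp15,mp13,mp16}, so that model has no tricritical point in an infinite wedge. Of the two explanations considered in Ref.~\onlinecite{mp15}, our analysis rules out new terms from packing as a source of true continuous filling, since they are smaller than the attraction by a factor $\sigma/w$. Such terms can still dominate in a numerical domain. For $\psi=20^\circ$ and walls $40$ molecular diameters long, the meniscus is at most about $14$ diameters wide. In the near-critical system of Ref.~\onlinecite{mp16}, the barrier in $W$ lies near $16$ diameters, while the midpoint of the meniscus is at most about $25$ diameters from the walls. Rounding is plausible in both cases, although we have not modelled those calculations. Equation (\ref{sumrule2}) offers a test with no adjustable parameter. It gives the width of an unstable solution for $\theta<\alpha$, which could be followed by numerical continuation.

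Second, when both forces are of dispersion type, the shallow-wedge condition $A<0$ is not enough for continuous filling. At mean-field level $-A_c/D$ increases monotonically from $0$ to $1/2$ as the wedge closes. At given $A$ and $D$ with $-D/2<A<0$, there is thus a unique angle below which a distant meniscus is attracted, although the planar binding potential is negative at large distances. Closing the wedge favours first-order filling. This trend agrees with that proposed for short-ranged forces in Refs.~\onlinecite{pr11,bernardino}. Exactly on the line $C=0$ the behaviour depends on non-universal higher-order terms, which we have not calculated.

Third, for short-ranged or retarded forces $C=\pi k_BT/24$, and three dimensional filling is always first-order. The transverse modes have a finite correlation length at each $w$, which is why they can be integrated out. But the potential they leave behind decays as $1/\ell$, far more slowly than the $\ell^{-3}$ terms responsible for the exponent $1/4$. The critical and tricritical behaviour of the breather-mode model can therefore hold only over a finite range of heights.

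That range can be estimated by extending (\ref{U}) down to the apex, with the ordering prescription and critical-filling boundary condition of Ref.~\onlinecite{rep}. At $t=0$, writing $\Psi=\sqrt{\ell}\,\Phi$ reduces (\ref{transfer}) to
\[
\Phi''+\frac{\pi}{12\lambda^2}\,\Phi=\kappa^3\ell\,\Phi\,,\qquad\Phi(0)=0\,,
\]
with $\kappa^3\propto-E_0$. The ground state is ${\rm Ai}(\kappa\ell-a_1)$, where $-a_1=-2.338$ is the first zero of the Airy function and $\kappa^2=\pi/(12a_1\lambda^2)$. Its mean height is
\begin{equation}
\langle\ell\rangle=\frac{4a_1}{5\kappa}\approx5.6\sqrt{k_BT/\gamma}\,.
\end{equation}
Unlike the order of the transition, this number is only an estimate, because it neglects the corrections to (\ref{U}). For the Ising simulations of Refs.~\onlinecite{milchev,rivas}, $\gamma/k_BT\approx0.098$ in lattice units. Ignoring lattice anisotropy, this gives $\langle\ell\rangle\approx18$ lattice spacings, comparable with the system sizes. In the largest double wedge of Ref.~\onlinecite{rivas}, of size $44\times44\times294$, the whole Casimir free energy of the widest meniscus is only about $0.6\,k_BT$ in magnitude. Those simulations are therefore not in conflict with our result. For $L\times L\times L_y$ systems at fixed $L_y/L^3$, however, the Casimir term grows as $L^2$. It should spoil the scaling collapse and progressively suppress configurations with magnetization near zero. Deviations in that region were reported for the largest system and attributed to tilt and torsional modes \cite{rivas}. We have not compared them quantitatively with (\ref{casimir}).

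Finally, our treatment assumes uniform walls, a rough liquid-gas interface, pairwise additive dispersion forces and negligible gravity. Within this setting, a true divergence of the meniscus height at three dimensional filling requires non-retarded fluid-fluid forces strong enough that $A\le A_c$.

\end{document}
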